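\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A join--meet inequality]{A join--meet inequality for vexillary Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lam--Postnikov--Pylyavskyy inequality from Schur functions to double Schubert polynomials of vexillary permutations: replacing two permutations with matching flags by their join and meet increases each coefficient of the product by a Graham-positive polynomial, provided the meet is again vexillary. Under this proviso, this proves two conjectures of Guo, Kang, and Liu. We also obtain a version of Okounkov's log-concavity inequality for vexillary Schubert polynomials.

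The proof realizes the coefficients of both products by intersecting one cycle with two closed orbits of $GL(V)\times GL(V)$, in a variety of pairs of flags in $V\oplus V$, and compares the two orbits at their torus-fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Products of Schur functions satisfy many inequalities which are hard to see from the Littlewood--Richardson rule. A basic one is due to Lam, Postnikov, and Pylyavskyy \cite{LPP}: if $\lambda\vee\mu$ and $\lambda\wedge\mu$ are the union and intersection of two Young diagrams, then
\[
 s_{\lambda\vee\mu}\,s_{\lambda\wedge\mu}-s_\lambda\, s_\mu
\]
is Schur positive. From this they deduced a log-concavity conjecture of Okounkov \cite{Ok}. Schur polynomials represent the Schubert classes of Grassmannians, so one is led to the following problem:
\begin{quotation}
{\it Extend this inequality to the Schubert classes of the flag variety.}
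\end{quotation}

Guo, Kang, and Liu proposed a precise answer \cite{GKL}. Define $u\vee v$ and $u\wedge v$ by taking the entrywise maximum and minimum of the Lehmer codes of $u$ and $v$. Suppose $u$ and $v$ are {\it vexillary}, that is, they avoid the pattern $2\,1\,4\,3$, and suppose the flag of $u$ is an initial segment of the flag of $v$ (see \S\ref{s.vex}). They conjectured that $\Sch_{u\vee v}\Sch_{u\wedge v}-\Sch_u\Sch_v$ is Schubert positive \cite[Conjecture~1.12]{GKL}, and that for double Schubert polynomials it is positive in the sense of Graham \cite[Conjecture~1.14]{GKL}. In this situation the join is always vexillary, but the meet need not be. Our goal is to prove both conjectures whenever it is.

Much is known in the Grassmannian case. The argument of \cite{LPP} rests on a theorem of Haiman \cite{Ha} and the Temperley--Lieb immanants of Rhoades--Skandera \cite{RS}. Speyer proved a more general conjecture on Schur functions \cite{Sp}, and Chan--Chen--Pak--Soskin established correlation inequalities of Ahlswede--Daykin type \cite{CCPS}. Guo--Kang--Liu--Xiong proved the K-theoretic analogue, by degenerating products of Schubert varieties in the Beilinson--Drinfeld Grassmannian \cite{GKLX}. Beyond symmetric functions, Paten--Woodruff studied key positivity for flagged Schur polynomials \cite{PW}; this is weaker than Schubert positivity. The evidence given in \cite{GKL} for the two conjectures is a computer check of the first in $S_n$ for $n\leq 8$, and random tests of the second.

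Here is an example, in which permutations are written by their codes. For $u=(0,4,1)$ and $v=(0,3,2)$, both of which have flag $(2,3)$, one finds
\[
 \Sch_{(0,4,2)}\,\Sch_{(0,3,1)}-\Sch_{(0,4,1)}\,\Sch_{(0,3,2)}=\Sch_{(5,5)}+\Sch_{(4,5,1)}.
\]

\begin{thm*}
Let $u$ and $v$ be vexillary permutations such that the flag of $u$ is an initial segment of the flag of $v$, and assume $u\wedge v$ is vexillary. Then
\[
 \Sch_{u\vee v}(x;y)\,\Sch_{u\wedge v}(x;y)-\Sch_u(x;y)\,\Sch_v(x;y)=\sum_w d_w\,\Sch_w(x;y),
\]
where each $d_w$ is a polynomial in the differences $y_{j+1}-y_j$ with nonnegative integer coefficients.
\end{thm*}

\noindent
Setting $y=0$ gives ordinary Schubert positivity. The hypothesis on the meet is automatic when the shapes of $u$ and $v$ each have distinct parts. It is also automatic for Grassmannian permutations with a common descent, so the theorem contains the inequality for double Schur polynomials stated as \cite[Conjecture~1.15]{GKL}. We prove a more general statement, in which the two flags may differ (Theorem~\ref{t.main}), and deduce a log-concavity inequality (Corollary~\ref{c.ok}).

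Our approach uses neither immanants nor a rule for the structure constants. We embed pairs of flags in $V$ into flags in $V\oplus V$ by direct sum, and work with the parabolic subgroup which preserves the diagonal. This construction was used by Anderson--Ikeda--Jeon--Kawago \cite{AIJK}, following Anderson--Fulton, to compare vexillary and Grassmannian singularities; direct sums of flag varieties were also studied by Bergeron--Sottile \cite{BS}. Here the two products in the theorem correspond to two compact subvarieties $Y$ and $Y^*$ of a single homogeneous space. The main point is that {\it every} effective cycle of complementary dimension meets $Y^*$ at least as many times as it meets $Y$.

We do not settle the conjectures when $u\wedge v$ is not vexillary; Remark~\ref{r.sharp} shows that this case is of a different nature. It would also be interesting to have the K-theoretic analogue, which is predicted in \cite[Conjecture~1.16]{GKL}.

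\section{Notation and Definitions}\label{s.notation}

We work over $\CC$, and subvarieties are irreducible. Let $V$ have basis $e_1,\ldots,e_n$, let $G=GL(V)$, and let $T$, $B$, and $B_-$ be the diagonal, upper-triangular, and lower-triangular subgroups. The flag fixed by $B_-$ consists of the subspaces $F^q=\mathrm{span}\{e_{q+1},\ldots,e_n\}$. For $w\in S_n$, let $\Omega_w$ and $X_w$ be the closures of the $B_-$-orbit and the $B$-orbit of the corresponding fixed point of the variety $Fl(V)$ of complete flags $E_\bullet$.

We write $H_T^*(\mathrm{pt})=\ZZ[y_1,\ldots,y_n]$, where $-y_j$ is the weight of $e_j$. The simple roots are then $y_{j+1}-y_j$, and we call a polynomial in them {\it positive} if its coefficients are nonnegative integers. If all the weights of a $T$-module are positive roots, the class of any $T$-stable subvariety is positive, as one sees by degenerating it to a union of coordinate subspaces (see \cite[Chapter~8]{MS}).

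The double Schubert polynomial $\Sch_w=\Sch_w(x;y)$ represents the class of $\Omega_w$ in $H_T^*Fl(V)$, and the coefficient of $\Sch_w$ in a class $f$ is $\int_{X_w}f$. We write $f\preceq g$ if all the coefficients of $g-f$ are positive. An inequality between polynomials may be checked in $H_T^*Fl(V)$, by taking $n$ large.

The {\it code} of $w$ is the sequence $c_i(w)=\#\{j>i\,|\,w(j)<w(i)\}$. A {\it corner} of a partition $\lambda$ is an index $i$ with $\lambda_i>\lambda_{i+1}$.

\section{Vexillary permutations and chains}\label{s.vex}

\subsection{Shapes and flags}
The {\it shape} of $w$ is the partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_k>0)$ obtained by sorting its code. Its {\it flag} is the sequence $\phi_i=\max\{j\,|\,c_j(w)\geq\lambda_i\}$, for $1\leq i\leq k$. For vexillary $w$, this is the Wachs flag used in \cite{GKL}, and $\Sch_w(x;0)$ is the flagged Schur polynomial $s_\lambda^\phi$ \cite{Wa}.

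By a {\it flagged shape} we mean a partition $\lambda$ with $k$ parts, together with a weakly increasing sequence $\phi_1,\ldots,\phi_k$ such that $\phi_i\geq i$, and $\phi_i=\phi_{i+1}$ whenever $\lambda_i=\lambda_{i+1}$. It determines a permutation $w(\lambda,\phi)$, whose code is formed by placing $\lambda_1,\lambda_2,\ldots$ in turn, with $\lambda_i$ in the last unoccupied position among $1,\ldots,\phi_i$. These positions depend only on $\phi$, and $w(\lambda,\phi)$ has shape $\lambda$ and flag $\phi$. Put
\[
 q_i(\lambda)=\lambda_i+\phi_i-i .
\]
We use two standard facts (see \cite[Chapter~I]{Mac} and \cite[\S9]{Fu}). First, the vexillary permutations are exactly the $w(\lambda,\phi)$ for which $q_i(\lambda)$ weakly decreases as $i$ runs through the corners of $\lambda$. Equivalently,
\begin{equation}\label{e.corner}
 q_j(\lambda)\geq q_i(\lambda)\quad\text{whenever $i$ is a corner and $j\leq i$.}
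\end{equation}
Second, for such a permutation,
\begin{equation}\label{e.locus}
 \Omega_w=\{E_\bullet\,|\,\dim(E_{\phi_i}\cap F^{q_i(\lambda)})\geq i\text{ for all corners } i\}.
\end{equation}

\subsection{Chains}
Order pairs of integers by setting $(p,q)\leq(p',q')$ if $p\leq p'$ and $q\geq q'$. A {\it chain} is a sequence $z=(z_1\leq\cdots\leq z_k)$ of pairs $z_i=(p_i,q_i)$, with $p_i\geq i$ and $q_i\geq1$. We always take $n\geq\max(p_k,q_1+k)$, and set $z_i=(n+1,0)$ for $k<i\leq n$. A {\it break} of $z$ is an index $i<n$ with $z_i\neq z_{i+1}$.

Let $Fl_z$ be the variety of partial flags in $V$ with one subspace $L_i$, of dimension $i$, for each break $i$. Define
\[
 \widetilde\Omega_z=\{(L_\bullet,E_\bullet)\,|\,L_i\subseteq E_{p_i}\cap F^{q_i}\text{ for all breaks }i\}\subseteq Fl_z\times Fl(V),
\]
and let $\Sch_z\in H_T^*Fl(V)$ be the pushforward of its class. Choosing first $L_\bullet$ and then $E_\bullet$ shows that $\widetilde\Omega_z$ is a tower of Grassmann bundles, of codimension $\sum_{i\leq k}(n-p_i+q_i)$. If the breaks are $k_1<\cdots<k_r$, and $k_0=0$, this gives
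\begin{equation}\label{e.dim}
 \dim Fl(V)-\dim\widetilde\Omega_z=\sum_j(k_j-k_{j-1})(q_{k_j}-p_{k_j}+k_j).
\end{equation}

A vexillary permutation may be described by several chains, and we need this freedom. A {\it profile} of a flagged shape $(\lambda,\phi)$ is a weakly decreasing sequence of integers $a_1,\ldots,a_k$ such that $a_i\leq q_i(\lambda)$, and
\[
 a_i<q_i(\lambda)\quad\text{implies}\quad \lambda_{i+1}=\lambda_i\ \text{ and }\ a_{i+1}=a_i .
\]

\begin{lemma}\label{l.profile}
If $(\lambda,\phi)$ has a profile $a$, then $w=w(\lambda,\phi)$ is vexillary, and $\Sch_w=\Sch_z$ for the chain $z_i=(\phi_i,a_i)$. The breaks of $z$ are the indices with $a_i=q_i(\lambda)$.
\end{lemma}

\begin{proof}
At a corner we have $a_i=q_i(\lambda)$, so $w$ is vexillary. If $a_i<q_i(\lambda)$, then $z_i=z_{i+1}$. If $a_i=q_i(\lambda)$ and $\phi_{i+1}=\phi_i$, then $a_{i+1}\leq q_{i+1}(\lambda)<a_i$. This identifies the breaks. They include the corners, so the sum \eqref{e.dim} is $|\lambda|$.

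If $i$ is a break and $j\geq i$ is the next corner, then $\phi_i=\phi_j$ and $a_i-a_j=j-i$. So the condition \eqref{e.locus} at $j$ implies $\dim(E_{\phi_i}\cap F^{a_i})\geq i$. Therefore $\widetilde\Omega_z$ maps onto $\Omega_w$, and the fibers are towers of Grassmannians. The two varieties have the same dimension, so the map is birational.
\end{proof}

\subsection{Compatible pairs}
Two chains $z$ and $\bar z$ are {\it compatible} if there are signs $\epsilon_1,\ldots,\epsilon_n$ such that
\begin{itemize}
\item $z_i\leq\bar z_i$ when $\epsilon_i=+$, and $z_i\geq\bar z_i$ when $\epsilon_i=-$; and
\item if $\epsilon_i\neq\epsilon_{i+1}$, then $i$ is a break of both chains.
\end{itemize}
The termwise minimum and maximum are then chains, $z^{\min}$ and $z^{\max}$.

\begin{lemma}\label{l.pair}
Let $u$ and $v$ be as in the theorem of the introduction. Then $u\vee v$ is vexillary, and there are compatible chains $z$, $\bar z$ with
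\[
 \Sch_z=\Sch_u,\qquad \Sch_{\bar z}=\Sch_v,\qquad \Sch_{z^{\min}}=\Sch_{u\vee v},\qquad \Sch_{z^{\max}}=\Sch_{u\wedge v}.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ and $\mu$ be the shapes of $u$ and $v$, with $k\leq l$ parts, and let $\phi$ be the flag of $v$. Both $\lambda\vee\mu$ and $\nu=\lambda\wedge\mu$ are flagged shapes for $\phi$ (truncated as needed), and the corresponding permutations are $u\vee v$ and $u\wedge v$. Since the meet is vexillary, \eqref{e.corner} shows that $m_i=\min_{j\leq i}q_j(\nu)$ is a profile of $\nu$. Set $a_0=\infty$ and, for $i\leq k$,
\[
 a_i=\begin{cases} m_i&\text{if }\lambda_i\leq\mu_i,\\ \min(a_{i-1},q_i(\lambda))&\text{if }\lambda_i>\mu_i.\end{cases}
\]
Define $b_i$ for $i\leq l$ in the same way, exchanging $\lambda$ and $\mu$. By induction, $m_i\leq a_i\leq q_i(\lambda)$ and $a$ is weakly decreasing. Suppose $a_i<q_i(\lambda)$.
\begin{enumerate}
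\item If $\lambda_i\leq\mu_i$, then $m_i<q_i(\nu)$, so $\nu_{i+1}=\nu_i$ and $m_{i+1}=m_i$. Hence $\lambda_{i+1}=\lambda_i\leq\mu_{i+1}$ and $a_{i+1}=a_i$.
\item If $\lambda_i>\mu_i$, let $j<i$ be the last index with $\lambda_j\leq\mu_j$, if there is one. By (1), $a_j=q_j(\lambda)$. So in any case $a_i=q_{j'}(\lambda)$ for some $j'\leq i$, and by \eqref{e.corner}, $i$ is not a corner of $\lambda$. Hence $\lambda_{i+1}=\lambda_i>\mu_{i+1}$ and $a_{i+1}=a_i$.
\end{enumerate}
So $a$ is a profile of $\lambda$, and likewise $b$ is a profile of $\mu$. Their minimum is $m$. Their maximum (equal to $b_i$ for $i>k$) is a profile of $\lambda\vee\mu$: apply (2) when $\lambda_i\neq\mu_i$, and apply (1) to both shapes when $\lambda_i=\mu_i$. Lemma~\ref{l.profile} now gives the four equalities, for $z_i=(\phi_i,a_i)$ and $\bar z_i=(\phi_i,b_i)$.

Let $\epsilon_i$ be the sign of $\lambda_i-\mu_i$, taking $\epsilon_i=\epsilon_{i-1}$ if this is zero, and $\epsilon_0=+$. The first condition for compatibility is clear. If $\epsilon_i=+$ and $\epsilon_{i+1}=-$, then $\lambda_i\geq\mu_i\geq\mu_{i+1}>\lambda_{i+1}$. So $i$ is a corner of $\lambda$, and $b_i=q_i(\mu)$ by (1). Thus $i$ is a break of both chains. The other change of sign is symmetric.
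\end{proof}

\section{The product inequality}

Now we can state the main theorem. By Lemma~\ref{l.pair}, it implies the theorem of the introduction.

\begin{theorem}\label{t.main}
If $z$ and $\bar z$ are compatible chains, then
\[
 \Sch_z\,\Sch_{\bar z}\ \preceq\ \Sch_{z^{\min}}\,\Sch_{z^{\max}}.
\]
\end{theorem}

\begin{example}
Call a vexillary permutation {\it monotone} if the whole sequence $q_i(\lambda)$ is weakly decreasing. This holds for Grassmannian permutations, and whenever the shape has distinct parts. Since $q_i(\lambda\wedge\mu)=\min(q_i(\lambda),q_i(\mu))$, the meet of two monotone permutations with matching flags is vexillary.
\end{example}

\begin{example}
Two chains without repeated terms are compatible as soon as $z_i$ and $\bar z_i$ are comparable for each $i$. Their first coordinates need not agree, so the theorem also applies to permutations with different flags.
\end{example}

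Shifting one of the shapes, as in \cite{LPP}, we obtain an analogue of Okounkov's inequality.

\begin{corollary}\label{c.ok}
Let $u$ and $v$ be monotone vexillary permutations with the same flag. Let $w^+$ and $w^-$ have codes $\lceil (c(u)+c(v))/2\rceil$ and $\lfloor (c(u)+c(v))/2\rfloor$. Then, at $y=0$, the polynomial $\Sch_{w^+}\Sch_{w^-}-\Sch_u\Sch_v$ is Schubert positive.
\end{corollary}

\begin{proof}
Let $u,v\in S_n$ have shapes $\lambda,\mu$, and let $r\geq0$. At $y=0$, multiplication by $(x_1\cdots x_n)^r$ sends Schubert polynomials in $x_1,\ldots,x_n$ to Schubert polynomials, adding $r$ to the first $n$ entries of the code. It sends $v$ to the vexillary permutation $v(1)+r,\ldots,v(n)+r,1,\ldots,r$, whose flag begins with that of $u$. Its meet with $u$ is monotone. Apply the theorem of the introduction to this pair, and divide by $(x_1\cdots x_n)^r$. We find that the product increases under the replacement
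\[
 (\lambda_i,\mu_i)\mapsto\big(\min(\lambda_i,\mu_i+r),\,\max(\lambda_i-r,\mu_i)\big).
\]
The new permutations are monotone, with the same flag, and $\lambda+\mu$ is unchanged. Using $r=0$ and exchanging the factors, we may assume $\lambda\supseteq\mu$. As long as $D=\max_i(\lambda_i-\mu_i)$ is at least $2$, the choice $r=D-1$ lowers $D$ and preserves the containment. The process ends at $(w^+,w^-)$.
\end{proof}

The rest of the paper is devoted to the proof of Theorem~\ref{t.main}, and the compatible pair $z,\bar z$ is fixed from now on. Here is the plan.

In \S\ref{s.sum} we embed $Y=Fl_z\times Fl_{\bar z}$ and $Y^*=Fl_{z^{\min}}\times Fl_{z^{\max}}$ in one homogeneous space $H$ for $GL(V\oplus V)$. To compute intersection numbers with them, we may use cycles which are stable under a suitable Borel subgroup. Such a cycle meets $Y$ in torus-fixed points, and these are described by matchings. A combinatorial lemma (\S\ref{s.match}) shows that each of these points is carried into $Y^*$ by an element of the Borel subgroup. This gives an inequality of intersection numbers. In \S\ref{s.compare} we prove this inequality, refine it equivariantly, and construct the cycle which computes the coefficients of both products.

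\section{A lemma on matchings}\label{s.match}

Consider {\it plain} letters $1,\ldots,n$ and {\it barred} letters $\bar1,\ldots,\bar n$. Attach the pair $z_i$ to $i$ and the pair $\bar z_i$ to $\bar\imath$. For letters $a$ and $b$, write $a\leq b$ if this holds for their pairs. This is a preorder, which is total on the letters of each kind.

A {\it block} consists of the letters $i$ and $\bar\imath$, for $i$ in a maximal interval on which $\epsilon_i$ is constant. So the blocks are alternately positive and negative. By compatibility, every letter of a block is strictly smaller than every letter of a later block.

A {\it matching} is a partition of the letters into $n$ {\it arcs} $\gamma=(a,b)$, with $a$ plain and $b$ barred. For distinct arcs $\gamma=(a,b)$ and $\gamma'=(a',b')$, let
\[
 d(\gamma,\gamma')=[a'\leq a]+[b'\leq b],\qquad o(\gamma,\gamma')=[a'\leq b]+[b'\leq a],
\]
where a bracket is $1$ if the statement holds and $0$ otherwise. The matching is {\it admissible} if $o(\gamma,\gamma')\leq d(\gamma,\gamma')$ for all ordered pairs of distinct arcs. (When the letters are totally ordered, these are the noncrossing matchings of \cite{RS}.)

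\begin{lemma}\label{l.match}
In an admissible matching, the two ends of each arc lie in blocks of the same sign.
\end{lemma}

\begin{proof}
Say a letter {\it goes right} if its partner lies in a later block, and {\it goes left} if its partner lies in an earlier one.

First we claim that if a plain letter $a$ of a positive block goes right, then so does some barred letter $b'\geq a$ of that block. Let $\gamma=(a,b)$ be the arc containing $a$. Suppose $\gamma'=(a',b')$ is an arc such that $b'\geq a$ lies in the block and does not go right. Then $o(\gamma',\gamma)=1$ and $d(\gamma',\gamma)=[a\leq a']$. So $a'$ lies in the block, with $a'\geq a$ and $a'\neq a$. But $i\leq\bar\imath$ in a positive block, so the block has at least as many barred letters $\geq a$ as plain letters $\geq a$. The claim follows by counting. Reversing the order, we see that if a plain letter $a$ of a negative block goes left, then so does some barred letter $b'\leq a$ of that block.

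Next we claim that if some letter of a block goes right, then no letter of the next block goes left. Suppose otherwise; by symmetry, assume the first block is positive. Let $b$ be maximal among the barred letters of the first block which go right, and let $b'$ be minimal among the barred letters of the second block which go left. Both exist by the first claim. Let $\gamma=(a,b)$ and $\gamma'=(a',b')$ be their arcs. Either $a'$ lies in an earlier block than $b$, or it lies in the same block and goes right. In both cases $a'\leq b$. Similarly $b'\leq a$. So $o(\gamma,\gamma')=2$, while $b'\not\leq b$. This contradicts admissibility.

It follows that some block is matched with itself. Otherwise a letter of the first block goes right, and by the second claim and induction, so does a letter of every block, including the last. Delete a block which is matched with itself. If it had two neighbors, they have the same sign, and we merge them. What remains is an admissible matching for a shorter sequence of blocks with the same order properties, so the lemma follows by induction.
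\end{proof}

In particular, each arc of an admissible matching has a sign. If $\gamma$ and $\gamma'$ have opposite signs, each end of one is strictly comparable with each end of the other. So $o(\gamma,\gamma')+o(\gamma',\gamma)=2=d(\gamma,\gamma')+d(\gamma',\gamma)$, and therefore
\begin{equation}\label{e.opp}
 o(\gamma,\gamma')=d(\gamma,\gamma')\quad\text{for arcs of opposite signs.}
\end{equation}

\section{Direct sums of flags}\label{s.sum}

\subsection{The homogeneous space}
Let $W=V\oplus V$, with basis $e_1,\ldots,e_n,\bar e_1,\ldots,\bar e_n$, and let $K=GL(V)\times GL(V)$. A point $(L_\bullet,\bar L_\bullet)$ of $Fl_z\times Fl_{\bar z}$ determines two partial flags in $W$,
\[
 M_1\subseteq\cdots\subseteq M_n\qquad\text{and}\qquad N^n\subseteq\cdots\subseteq N^1.
\]
Here $M_p=L_i\oplus\bar L_j$, where $i$ and $j$ count the terms of $z$ and $\bar z$ whose first coordinate is at most $p$. The space $N^q$ is defined in the same way, counting the terms whose second coordinate is at least $q$. Let $H$ be the $GL(W)$-orbit of such a pair of flags. It is smooth and quasi-projective, but usually not complete. The construction embeds $Fl_z\times Fl_{\bar z}$ as a closed $K$-orbit $Y\subset H$.

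The chains $z^{\min}$ and $z^{\max}$ have, between them, the same terms as $z$ and $\bar z$. So they give a closed $K$-orbit $Y^*$ in the same space $H$. By compatibility, passing from one pair of chains to the other exchanges entire runs of equal terms, so $Y$ and $Y^*$ have the same dimension. Let $c$ be their codimension in $H$.

Label the vectors $e_i$ bijectively by plain letters $a_i$, and the vectors $\bar e_i$ by barred letters $b_i$. This determines a {\it coordinate point} $h\in Y$, for which $M_p$ and $N^q$ are spanned by the basis vectors whose labels have first coordinate at most $p$, or second coordinate at least $q$, respectively. It also determines a matching, with arcs $\gamma_i=(a_i,b_i)$. We call $h$ {\it admissible} if this matching is. The stabilizer of $h$ is the group of units of an algebra, so it is connected. This algebra is spanned by the matrix units which take the vector labelled $a$ to the vector labelled $b$, for $b\leq a$.

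Let $P\subset GL(W)$ be the stabilizer of the diagonal $\Delta\subset V\oplus V$. Its actions on $\Delta$ and $W/\Delta$ give a surjection $P\to G\times G$. We need three subgroups:
\[
 U=\ker(P\to G\times G),\qquad Q=\text{preimage of }G\times1,\qquad \bB=\text{preimage of }B\times B_-.
\]
The last is a Borel subgroup of $GL(W)$. With $G$ acting diagonally on $W$, we have $P\cap K=G$, $Q\cap K=1$, and $\bB\cap K=T$. By the Bruhat decomposition, $G$ has finitely many orbits on $Y$, each of which contains a coordinate point. The $T$-fixed points of $Y$ are the coordinate points.

The next two lemmas apply to any compatible pair, so they hold for $Y^*$ as well as for $Y$.

\begin{lemma}\label{l.trans}
For $R=P$, $Q$, or $\bB$, the action map $R\times Y\to H$ is smooth. So an $R$-stable subvariety meets $Y$ properly, in a reduced scheme, and $R$-orbits meet $Y$ transversally. For $h\in Y$, the intersection $Ph\cap Y$ is irreducible.
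\end{lemma}

\begin{proof}
Counting dimensions shows $\mathrm{Lie}(R)+\mathrm{Lie}(K)=\mathfrak{gl}(W)$, which gives smoothness. The preimage of an $R$-stable subvariety $Z$ is $R\times(Z\cap Y)$, which gives the second statement. For the last, let $A\subset GL(W)$ be the stabilizer of $h$. The set of $(k,a)\in K\times A$ with $ka\in P$ is a principal $G$-bundle over the open subset $A\cap KP$ of $A$, so it is irreducible. It maps onto $Ph\cap Y$ by $(k,a)\mapsto kh$.
\end{proof}

\subsection{Tangent spaces}
Let $h\in Y$ be a coordinate point. The space $T_hY$ has no nonzero vectors of $T$-weight zero. The other weight spaces of $\mathfrak{gl}(W)$ are indexed by pairs $i\neq j$, and consist of the maps
\[
 e_i\mapsto\xi_1e_j+\xi_3\bar e_j,\qquad \bar e_i\mapsto\xi_2e_j+\xi_4\bar e_j.
\]
Call one of these four coordinates {\it free} if its matrix unit stabilizes $h$. There are $d=d(\gamma_i,\gamma_j)$ free coordinates among $\xi_1,\xi_4$, and $o=o(\gamma_i,\gamma_j)$ among $\xi_2,\xi_3$. The remaining ones are coordinates on the weight space of $T_hH$. The vector $\xi h$ is tangent to $Y$ if and only if each of $\xi_2,\xi_3$ is free or zero.

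In these terms, the Lie algebra $\mathfrak p$ of $P$ is defined by $\xi_1+\xi_2=\xi_3+\xi_4$, and its map to $\mathfrak g\oplus\mathfrak g$ is
\begin{equation}\label{e.levi}
 \xi\mapsto(\xi_1+\xi_2,\ \xi_1-\xi_3).
\end{equation}
So the weight space of $\mathfrak u$ is spanned by $(1,-1,1,-1)$, and that of $\mathfrak g$ by $(1,0,0,1)$.

\begin{lemma}\label{l.tangent}
Let $h\in Y$ be a coordinate point.
\begin{enumerate}
\item If $h$ is isolated in $\bB h\cap Y$, then $h$ is admissible.
\item The point $h$ is admissible if and only if $Gh$ is open in $Ph\cap Y$ and $\mathfrak uh\cap T_hY=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transversality, everything can be checked on tangent spaces, one weight at a time.

(1) The weight space of $\mathrm{Lie}(\bB)$ is cut out in $\mathfrak p$ by one of the two entries of \eqref{e.levi}. So it is spanned either by $(1,0,1,0)$ and $(0,1,0,1)$, or by $(1,-1,0,0)$ and $(0,0,1,-1)$. None of its elements gives a nonzero tangent vector to $Y$. In the first case, $\xi_1$ is free if $\xi_3$ is, and $\xi_4$ is free if $\xi_2$ is. In the second, $\xi_1$ is free if $\xi_2$ is, and $\xi_4$ is free if $\xi_3$ is. Either way, $o\leq d$.

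(2) If $o=0$, the weight spaces of $\mathfrak ph\cap T_hY$ and $\mathfrak gh$ agree. If $o>0$, the first has dimension $2-d$, and they agree exactly when $d>0$. The weight space of $\mathfrak uh\cap T_hY$ is nonzero exactly when $o=2$ and $d<2$. So the two conditions together say $o\leq d$.
\end{proof}

\begin{lemma}\label{l.flip}
Let $h\in Y$ be admissible. Let $t\in GL(W)$ exchange $e_i$ with $\bar e_i$ for each negative arc $\gamma_i$, and fix the other basis vectors. Then $t\in\bB$, and $th$ is an admissible coordinate point of $Y^*$. Moreover, the stabilizers $G_h$ and $G_{th}$ are equal, and $t$ normalizes $UP_h$. The map $h\mapsto th$ is injective.
\end{lemma}

\begin{proof}
The element $t$ acts trivially on $\Delta$, and on $W/\Delta$ by the diagonal matrix of signs of the arcs. So $t\in\bB$. By Lemma~\ref{l.match}, it moves exactly the labels in negative blocks to the other summand of $W$, so $th$ is a coordinate point of $Y^*$. The set of negative arcs can be read from $th$, which gives injectivity.

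Passing from $h$ to $th$ preserves $o$ and $d$ for arcs of the same sign, and exchanges them for arcs of opposite signs. By \eqref{e.opp}, they are unchanged in all cases. So $th$ is admissible. Also $G_h=G_{th}$, since these groups are determined by the pairs with $d=2$.

Finally, $P_h$ is the group of units of an algebra, so $UP_h$ is connected. It suffices to show that $t$ preserves the image of its Lie algebra under \eqref{e.levi}. Now $t$ acts trivially on the weight spaces of $\mathfrak g\oplus\mathfrak g$, except when $\gamma_i$ and $\gamma_j$ have opposite signs, where it negates the second entry. In that case $o=d$. If this number is $0$ or $2$, the image is zero or the whole weight space. If it is $1$, the weight space of $\mathrm{Lie}(P_h)$ is spanned by one of the four vectors listed in the proof of Lemma~\ref{l.tangent}(1), and its image is a coordinate axis. Each of these subspaces is preserved.
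\end{proof}

\section{Comparison of intersection numbers}\label{s.compare}

\subsection{Ordinary intersection numbers}
For a subvariety $Z\subseteq H$ of dimension $c$, let
\[
 \delta(Z)=Z\cdot Y^*-Z\cdot Y,
\]
and set $\delta(Z)=0$ in other dimensions. Since $Y$ and $Y^*$ are complete, $\delta$ extends to a linear function on the Chow groups of $H$.

\begin{lemma}\label{l.ineq}
We have $\delta(Z)\geq0$ for every subvariety $Z\subseteq H$.
\end{lemma}

\begin{proof}
On a variety with an action of a connected solvable group, every effective cycle is rationally equivalent to an effective sum of stable subvarieties \cite{Hi,FMSS}. So we may assume $Z$ is $\bB$-stable, of dimension $c$. By Lemma~\ref{l.trans}, both $Z\cap Y$ and $Z\cap Y^*$ are finite and reduced. The points of $Z\cap Y$ are fixed by $T$, and they are admissible by Lemma~\ref{l.tangent}(1). Lemma~\ref{l.flip} maps them injectively into $Z\cap Y^*$.
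\end{proof}

When $H$ is a flag variety, the numbers $Z\cdot Y$ for $\bB$-stable $Z$ are known from work of Brion \cite{Br} and Can--Joyce--Wyser \cite{CJW}. For the equivariant statement we also need a case of equality.

\begin{lemma}\label{l.equal}
Let $h\in Y$ be admissible, and let $Z$ be a $U$-stable subvariety whose generic point lies in $Ph$. Then $\delta(Z)=0$.
\end{lemma}

\begin{proof}
We may assume $\dim Z=c$. The scheme $\{(p,h')\in P\times Y\,|\,ph'\in Z\}$ is smooth over $Z$, so the part where $h'\in Ph$ is dense. This part is a fiber bundle over $Ph\cap Y$, in which $Gh$ is dense, by Lemmas~\ref{l.trans} and \ref{l.tangent}. So for general $p\in P$, the intersection $p^{-1}Z\cap Y$ is finite, reduced, and contained in $Gh$. The same holds for $Y^*$ and $Gth$. Writing $\widetilde Z=\{p\in P\,|\,ph\in Z\}$, and using $G_h=G_{th}$, we obtain
\[
 Z\cdot Y=\#\{g\in G/G_h\,|\,pg\in\widetilde Z\},\qquad
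 Z\cdot Y^*=\#\{g\in G/G_h\,|\,pg\in\widetilde Zt\}.
\]
The set $\widetilde Z$ is stable under right multiplication by $UP_h$. Since $t$ normalizes this group, so is $\widetilde Zt$. Hence $\widetilde Zt=\widetilde{Z'}$ for another $U$-stable subvariety $Z'$ of dimension $c$, with generic point in $Ph$. As $t^2=1$, the formulas give $\delta(Z')=-\delta(Z)$. Both numbers are nonnegative by Lemma~\ref{l.ineq}, so both vanish.
\end{proof}

\subsection{Equivariant intersection numbers}
For a $T$-stable cycle $Z$ on $H$, write $\langle Z,Y\rangle=\int_Y[Z]\in H_T^*(\mathrm{pt})$. The next proof follows the degeneration argument of Graham \cite{Gr}.

\begin{lemma}\label{l.sweep}
Let $Z$ be a $T$-stable subvariety such that
\begin{equation}\label{e.null}
 \delta(\overline{\Xi Z})=0\quad\text{for every subvariety }\Xi\subseteq\bB.
\end{equation}
Then $\langle Z,Y\rangle=\langle Z,Y^*\rangle$.
\end{lemma}

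\begin{proof}
If $Z$ is $\bB$-stable, it meets $Y$ and $Y^*$ properly. Then both sides vanish unless $\dim Z=c$, in which case their difference is $\delta(Z)=0$.

In general, choose a maximal torus of $\bB$ containing $T$, and normal subgroups $1=\bB_0\subset\cdots\subset\bB_m=\bB$ such that each $\bB_{j+1}$ is the semidirect product of $\bB_j$ with a root subgroup or a one-dimensional subtorus. Assume $Z$ is $\bB_j$-stable, and argue by descending induction on $j$. Write $\bB_{j+1}=S\ltimes\bB_j$, and compactify $S$ to $\PP^1$. Let $\mathcal Z\subseteq\PP^1\times H$ be the closure of $\{(s,sh)\,|\,s\in S,\ h\in Z\}$. It is stable under $T$ and $\bB_{j+1}$, and so is its fiber $Z_\infty$ over $\infty$. The classes of the identity and of $\infty$ in $H_T^*\PP^1$ differ by a character of $T$. Pulling back to $\mathcal Z$ and pushing forward to $H$, we get
\[
 [Z]=[Z_\infty]+\chi\,[\overline{SZ}]
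\]
for some $\chi\in H_T^2(\mathrm{pt})$, possibly zero. The variety $\overline{SZ}$ is stable under $T$ and $\bB_{j+1}$, and it satisfies \eqref{e.null}. It remains to check \eqref{e.null} for each component $Z'$ of $Z_\infty$.

Suppose $\overline{\Xi Z'}$ has dimension $c$. Cutting $\Xi$ by general hyperplanes, without changing $\overline{\Xi Z'}$, we may assume $\dim\Xi+\dim Z'=c$. Let $\Xi$ act on the second factor of $\PP^1\times H$. Then $\overline{\Xi\mathcal Z}$ has dimension at most $c+1$, it dominates $\PP^1$, and its fiber over $\infty$ contains $\overline{\Xi Z'}$. So it is a flat family of $c$-dimensional cycles. Its general member is $\overline{\Xi sZ}$, on which $\delta$ vanishes. By Lemma~\ref{l.ineq}, $\delta$ vanishes on each component of the fiber over $\infty$, as required.
\end{proof}

For a cycle $Z$ on $H$, let $\Gamma(Z,Y)$ be the cycle on $Q$ obtained by pulling back along the smooth map $Q\times Y\to H$, and pushing forward along the proper map $Q\times Y\to Q$. This operation preserves effective cycles and commutes with specialization. The torus $T$ acts on $Q$ by conjugation. If $Z$ is $T$-stable, base change to the identity $1\in Q$ gives
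\begin{equation}\label{e.gamma}
 \langle Z,Y\rangle=[\Gamma(Z,Y)]\big|_1 .
\end{equation}

\begin{lemma}\label{l.dich}
If a subvariety $Z$ is stable under $T$ and $U$, then $\langle Z,Y\rangle$ is equal either to $0$ or to $\langle Z,Y^*\rangle$.
\end{lemma}

\begin{proof}
Suppose $\langle Z,Y\rangle\neq0$. By \eqref{e.gamma}, the reduced scheme $\{(g,h)\in Q\times Y\,|\,gh\in Z\}$ has a component which is generically finite over its image in $Q$. This component dominates $Z$, by smoothness. Since $PY$ is a finite union of $P$-orbits, the generic point of $Z$ lies in one of them, say $O$.

Let $(g,h)$ be a general point of the component. Then $h\in O\cap Y$, and $h$ is a reduced isolated point of $g^{-1}Z\cap Y$. Since $g^{-1}Z$ contains $Uh$, it follows that $\mathfrak uh\cap T_hY=0$. This condition is open and $G$-invariant on the irreducible variety $O\cap Y$, so it holds on the open $G$-orbit. By Lemma~\ref{l.tangent}(2), a coordinate point of that orbit is admissible.

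For any subvariety $\Xi\subseteq\bB$, the variety $\overline{\Xi Z}$ is $U$-stable, with generic point in $O$. So \eqref{e.null} holds by Lemma~\ref{l.equal}, and Lemma~\ref{l.sweep} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}
Fix $w\in S_n$. On $H\times Fl(V)$, let $\mathcal E$ be the quotient of the trivial bundle $\Hom(W,V)^{\oplus2}$ by the subbundle of pairs $(f_1,f_2)$ such that
\[
 f_1(M_p)\subseteq E_p\quad\text{and}\quad f_2(N^q)\subseteq F^q\quad\text{for all }p,q.
\]
Each pair $(f_1,f_2)$ gives a section of $\mathcal E$, and these sections generate it. The pairs which define isomorphisms $W\to V\oplus V$ form a dense $GL(W)$-orbit. By Bertini's theorem, the zero scheme of any such pair in $H\times X_w$ is reduced, of the expected codimension. Let $Z(f_1,f_2)$ be its pushforward to $H$, an effective cycle. For $g\in GL(W)$, $b\in B$, and $b_-\in B_-$, we have
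\begin{equation}\label{e.inv}
 g^{-1}Z(f_1,f_2)=Z(f_1g,f_2g),\qquad Z(bf_1,b_-f_2)=Z(f_1,f_2).
\end{equation}

Define $\pi,\rho\colon W\to V$ by $\pi(v,\bar v)=v-\bar v$ and $\rho(v,\bar v)=\bar v$. An element $g\in Q$ is given by $\pi g=\pi$ and $\rho g=C\pi+A\rho$, for a pair $(C,A)\in\mathfrak g\times G$, and $U$ is defined by $A=1$. For $s\in\CC^*$, set
\[
 Z_s=Z(\pi,\pi-s\rho).
\]
These are the translates of $Z_1$ by a one-parameter subgroup which commutes with $T$. Let $Z_0$ be their limit as $s\to0$. It is an effective $T$-stable cycle, with the same equivariant class. We establish three properties.

\medskip
\noindent{\it The cycle $Z_0$ computes both coefficients.}
On $Y\times Fl(V)$, the bundle $\mathcal E$ splits as the sum of two bundles, pulled back from $Fl_z\times Fl(V)$ and $Fl_{\bar z}\times Fl(V)$. The first is a quotient of $\Hom(V,V)^{\oplus2}$, of rank $\sum_{i\leq k}(n-p_i+q_i)$, and the zero scheme of its section $(\mathrm{id},\mathrm{id})$ is $\widetilde\Omega_z$. So its top Chern class pushes forward to $\Sch_z$. The same applies to the second summand, and to $Y^*$. Hence
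\begin{equation}\label{e.coeff}
 \langle Z_0,Y\rangle=\int_{X_w}\Sch_z\,\Sch_{\bar z},\qquad
 \langle Z_0,Y^*\rangle=\int_{X_w}\Sch_{z^{\min}}\,\Sch_{z^{\max}}.
\end{equation}

\medskip
\noindent{\it The components of $Z_0$ are $U$-stable.}
Let $g=(C,1)\in U$. For $s$ near $0$, factor $1-sC=b_-^{-1}b$, where $b\in B$ and $b_-\in B_-$ are regular functions of $s$ which equal $1$ at $s=0$. By \eqref{e.inv},
\[
 g^{-1}Z_s=Z\big(\pi,(1-sC)\pi-s\rho\big)=Z(b\pi,\,b\pi-sb_-\rho)=g_s^{-1}Z_s,
\]
where $g_s\in GL(W)$ is defined by $\pi g_s=b\pi$ and $\rho g_s=b_-\rho$. Since $g_0=1$, we get $g^{-1}Z_0=Z_0$. As $U$ is connected, it preserves each component.

\medskip
\noindent{\it For each component $Z$ of $Z_0$, the polynomial $\langle Z,Y^*\rangle$ is positive.}
Write $(p_i,q_i)$ and $(\bar p_i,\bar q_i)$ for the terms of $z^{\min}$ and $z^{\max}$. For $s\neq0$, the cycle $\Gamma(Z_s,Y^*)$ is the pushforward of the subscheme of $Q\times Y^*\times X_w$ defined by
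\[
 L_i\subseteq E_{p_i},\quad \bar L_j\subseteq E_{\bar p_j},\quad (1-sC)L_i\subseteq F^{q_i},\quad (1-sC+sA)\bar L_j\subseteq F^{\bar q_j},
\]
as $i$ and $j$ run through the breaks. For $D\in\mathfrak b_-$, the substitution $A\mapsto A+D+sD(A-C)$ multiplies $1-sC+sA$ on the left by $1+sD$. So it preserves these conditions for $s$ near $0$. Letting $s\to0$, we find that the closure of $\Gamma(Z_0,Y^*)$ in $\mathfrak g\times\mathfrak g$ is invariant under $A\mapsto A+D$. It is also invariant under all translations of $C$, since $Z_0$ is $U$-stable.

Each of its components is therefore the preimage of a $T$-stable subvariety of $\mathfrak g/\mathfrak b_-$. The weights of this space are the positive roots, so each component has a positive class (\S\ref{s.notation}). The cycle $\Gamma(Z,Y^*)$ is a nonnegative combination of these components, and the assertion follows from \eqref{e.gamma}.

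\medskip
Now write $Z_0=\sum_Z m_Z[Z]$, with $m_Z>0$. By \eqref{e.coeff} and Lemma~\ref{l.dich}, the coefficient of $\Sch_w$ in $\Sch_{z^{\min}}\Sch_{z^{\max}}-\Sch_z\Sch_{\bar z}$ is
\[
 \sum_{Z\,:\,\langle Z,Y\rangle=0}m_Z\,\langle Z,Y^*\rangle ,
\]
which is positive. This proves Theorem~\ref{t.main}. \qed

\begin{remark}\label{r.sharp}
At $y=0$, the theorem of the introduction says that $s^\phi_{\lambda\vee\mu}s^\phi_{\lambda\wedge\mu}-s^\phi_\lambda s^\phi_\mu$ is Schubert positive. In this form, the hypothesis on the meet cannot be dropped. The vexillary permutations with codes $(0,3,0,0,1)$ and $(0,2,0,1,1)$ have flags $(2,5)$ and $(2,5,5)$, and
\[
 s^\phi_{(3,1,1)}\,s^\phi_{(2,1)}-s^\phi_{(3,1)}\,s^\phi_{(2,1,1)}=x_1^3x_2^3\sum_{3\leq i\leq j\leq5}x_ix_j .
\]
This is not Schubert positive: its expansion contains $\Sch_{(3,3,0,0,2)}$, which has the monomial $x_1^4x_2^3x_3$. Here the meet is not vexillary, and $\Sch_{u\wedge v}$ differs from $s^\phi_{\lambda\wedge\mu}$. A proof of the remaining cases of the conjectures of \cite{GKL} will have to use this difference.
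\end{remark}

\end{document}
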